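\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cc}{{\mathfrak c}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sharp localization and exact size of the oscillation caused by a given zero in Beurling's prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Beurling number system have $\kappa x+O(x^\theta)$ integers up to $x$, and let $\rho_0=\beta_0+i\gamma_0$, $\beta_0>\theta$, be a non-real zero of its zeta function. R\'ev\'esz proved that $|\psi(x)-x|\ge(\pi/2-\ve)x^{\beta_0}/|\rho_0|$ somewhere between $Y$ and a fixed power of $Y$, for all large $Y$.

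We shorten this interval to $[Y,Y(\log Y)^{1/(2(\beta_0-\theta))}]$, and to an interval of bounded ratio if $\beta_0\ge(1+\theta)/2$. At the same time we replace $\pi/2$ by a strictly larger constant $C(\rho_0)$, which is given by an extremal problem.

For $\theta>1/2$ both improvements are optimal for every given $\rho_0$. In particular, if $\beta_0<(1+\theta)/2$, then with any smaller power of $\log Y$ there is a system with the zero $\rho_0$ in which $|\psi(x)-x|\le x^\theta$ throughout infinitely many such intervals.
\end{abstract}

\section{Introduction}

A Beurling number system, or arithmetical semigroup, is a free commutative semigroup $\G$ with unit, generated by primes whose norms $1<p_1\le p_2\le\dots$ tend to infinity. The norm $|\cdot|$ is extended multiplicatively. We write
$$
\N(x):=\#\{g\in\G:|g|\le x\},\qquad \zeta(s):=\sum_{g\in\G}|g|^{-s},\qquad
\psi(x):=\sum_{p_j^k\le x}\log p_j ,
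$$
and $\Delta(x):=\psi(x)-x$ for $x\ge1$. Our standing hypothesis is the following one of Knopfmacher \cite{Knopf}.

\begin{definition}
The system satisfies \emph{Axiom A} with exponent $\theta\in(0,1)$ if there are $\kappa,A>0$ such that $\mathcal R(x):=\N(x)-\kappa(x-1)$ obeys $|\mathcal R(x)|\le Ax^\theta$ for $x\ge1$.
\end{definition}

The formula
\begin{equation}\label{eq:cont}
\zeta(s)=\frac{\kappa}{s-1}+s\int_1^\infty \mathcal R(x)x^{-s-1}dx
\end{equation}
then continues $\zeta$ to $\Re s>\theta$. Zeros in this half-plane are denoted by $\rho=\beta+i\gamma$; all of them have $\beta<1$. Diamond, Montgomery and Vorhauer \cite{DMV} showed that they need not obey the Riemann Hypothesis.

Littlewood \cite{Lit} asked, for the ordinary primes, how large an oscillation of $\Delta$ is forced by one given zero $\rho_0=\beta_0+i\gamma_0$, and where it occurs. The difficulty is that the other terms of $\sum x^\rho/\rho$ may cancel the term of $\rho_0$. Tur\'an \cite{Tur} gave the first answer with his power sum method. Pintz \cite{Pin1} reached the size $(1-\ve)x^{\beta_0}/|\rho_0|$, and R\'ev\'esz \cite{RevAA} raised $1$ to $\pi/2$. For Beurling systems R\'ev\'esz proved the following \cite[Theorems 2, 3 and 5]{Rev}.

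\begin{theoremA}[R\'ev\'esz]
Assume Axiom A, and let $\zeta(\rho_0)=0$ with $\beta_0>\theta$, $\gamma_0>0$. If $\ve>0$ and $Y$ exceeds an explicit bound, then $|\Delta(x)|>(\pi/2-\ve)x^{\beta_0}/|\rho_0|$ for some
$$
x\in\Big[Y,\;Y^{A'\log(\gamma_0+5)/(\beta_0-\theta)^2}\Big],\qquad A'=A'(A,\kappa,\theta).
$$
Conversely, for $1/2<\theta<\beta_0<1$ and $\ve>0$ there is a system satisfying Axiom A which has a zero $\beta_0+i\gamma_0$, with some large $\gamma_0$, such that $|\Delta(x)|\le(\pi/2+\ve)x^{\beta_0}/|\rho_0|$ for all large $x$.
\end{theoremA}

Power sums also yield shorter intervals, but with a smaller oscillation. For the Riemann zeta function, Schlage-Puchta \cite{SP} obtained the size $x^{\beta_0}/\gamma_0^{1+\ve}$ in $[Y,Y^{1+\ve}]$ when $\beta_0\ge1/2+\ve$ and $\gamma_0$ is large. R\'ev\'esz \cite{RevIng} reached intervals of the same type for Beurling systems, again with restrictions on the zero and a loss in size. Intervals of bounded ratio appear in Ingham's work \cite{Ing}, under the assumption that some zero has maximal real part.

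Two questions remain. How short can the interval be under Axiom A alone? And what is the best constant when the zero is really given, so that $\gamma_0$ cannot be chosen in terms of $\ve$? To state our answers we need the following quantity. Here $\widehat g(k):=\frac1{2\pi}\int_0^{2\pi}g(y)e^{-iky}dy$, and $\|g\|$ is the $L^\infty$ norm.

\begin{definition}
For $a>0$ let $\F_a$ be the set of real $2\pi$-periodic $g\in L^\infty$ with
$$
\widehat g(k)=\frac{m_k}{a+ik}\quad(k\in\mathbb Z),\qquad m_k=m_{-k}\in\{0,1,2,\dots\},\quad m_1\ge1 .
$$
Put $\cc(a):=\sqrt{1+a^2}\,\inf_{g\in\F_a}\|g\|$. Let $C(\rho_0):=\cc(\beta_0/|\gamma_0|)$ if $\gamma_0\ne0$, and $C(\rho_0):=1$ if $\gamma_0=0$.
\end{definition}

\begin{theorem}\label{th:main}
Assume Axiom A, let $\zeta(\rho_0)=0$ with $\beta_0>\theta$, and put
$$
\lambda_0:=\frac1{2(\beta_0-\theta)}.
$$
For every $\ve>0$ and all sufficiently large $Y$ there is an $x\in[Y,Y(\log Y)^{\lambda_0}]$ with
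\begin{equation}\label{eq:main}
|\Delta(x)|\ge\big(C(\rho_0)-\ve\big)\frac{x^{\beta_0}}{|\rho_0|}.
\end{equation}
If $\beta_0\ge(1+\theta)/2$, there is such an $x$ in $[Y,BY]$, where $B=B(\G,\rho_0,\ve)$.
\end{theorem}

An effective variant is Theorem \ref{th:eff} below. The next theorem shows that neither the exponent $\lambda_0$ nor the threshold $(1+\theta)/2$ can be lowered, even if one asks for a far smaller oscillation.

\begin{theorem}\label{th:flat}
Let $1/2<\theta<\beta_0<(1+\theta)/2$, $\gamma_0\in\RR$ and $0<\lambda<\lambda_0$. There are a system satisfying Axiom A with exponent $\theta$ and a sequence $Y_j\to\infty$ such that $\zeta(\beta_0+i\gamma_0)=0$ and
$$
|\Delta(x)|\le x^\theta\qquad\text{for all }x\in[Y_j,Y_j(\log Y_j)^\lambda].
$$
\end{theorem}

The constant in \eqref{eq:main} is also best possible, for each individual zero.

\begin{theorem}\label{th:const}
{\rm(a)} We have $\pi/2<\cc(a)\le2$ for all $a>0$, and
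$$
\cc(a)=\frac\pi2+\frac{\pi^2}4a+O(a^2)\quad(a\to0),\qquad \cc(a)=2+O(a^{-2})\quad(a\to\infty).
$$
{\rm(b)} Let $1/2<\theta<\beta_0<1$, $\gamma_0\in\RR$ and $\ve>0$. There is a system satisfying Axiom A with exponent $\theta$ such that $\zeta(\rho_0)=0$ and $|\Delta(x)|\le(C(\rho_0)+\ve)x^{\beta_0}/|\rho_0|$ for all large $x$.
\end{theorem}

In particular, for a non-real zero Theorem \ref{th:main} gives $|\Delta(x)|>\frac\pi2x^{\beta_0}/|\rho_0|$, with no $\ve$.

The proof of Theorem \ref{th:main} uses no power sums. We average $\Delta$ against a weight whose transform vanishes at all zeros to the right of $\rho_0$. Removing unwanted zeros by a weight is an idea of Pintz, who used transforms containing $\zeta(s)/(s-\rho_0)$ to study the M\"obius function \cite{Pin2,Pin3}. To get a weight of very fast decay in that way one needs the continuation of $\zeta$ to the whole plane. We construct a substitute from the zeros alone. When $\sum1/|\rho|$ converges, one can instead use a positive average of total length $\sum\pi/\gamma$. Such averages are also used in \cite[\S4.10.3]{HR} to obtain oscillation on intervals of bounded ratio, and we claim no novelty for this device.

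For Theorem \ref{th:flat} we add blocks of zeros one after another. Each block is placed, by a fixed point argument, so that it cancels itself and all earlier zeros on one long interval. As in \cite{DMV}, we first build a continuous system and then choose primes at random.

\section{Auxiliary results on the zeros of $\zeta$}\label{sec:aux}

In Sections \ref{sec:aux}--\ref{sec:lower} we assume Axiom A and let $\theta<b<1$. We quote three facts. The first two are contained in \cite[Lemmas 4, 5, 7 and 8]{Rev}, with constants explicit in $A,\kappa,\theta,b$. The third is the main theorem of Broucke \cite{Bro}.

\begin{itemize}
\item[(Z1)] There are $O(\log(|T|+2))$ zeros with $\beta\ge b$ and $|\gamma-T|\le1$.
\item[(Z2)] There is a broken line $\Gamma_b$ in the strip $(b+\theta)/2\le\Re s\le b$, symmetric in the real axis, made of vertical segments joined by horizontal ones at heights $\pm T_j$, where $1\le T_{j+1}-T_j\le 2$. On $\Gamma_b$, and on the horizontal segments from $\Gamma_b$ to $\Re s=2$ at these heights, $\zeta'(s)/\zeta(s)\ll\log^2(|\Im s|+2)$.
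\item[(Z3)] If $b\ge(1+\theta)/2$, there are $O\big(T^{4(1-b)/(3-2b-\theta)}\log^9T\big)$ zeros with $\beta\ge b$ and $|\gamma|\le T$. In particular $\sum_{\beta>b}1/|\rho|<\infty$ if $b>(1+\theta)/2$.
\end{itemize}

The exponent $\lambda_0$ comes from the following count.

\begin{lemma}\label{l:count}
Let $\lambda>1/(2(b-\theta))$ and $n_0(t):=\frac\lambda{2\pi}t\log t$. Let $n_1(t)$ be the number of zeros with $\beta>b$ and $1<\gamma\le t$. Then for some $\delta\in(0,1)$,
$$
n_1(T)-n_1(R)\le n_0(T)-n_0(R)+O(T^{1-\delta})\qquad(1\le R\le T).
$$
\end{lemma}

\begin{proof}
Choose $\sigma\in(\theta,b)$ and $\delta\in(0,1)$ with $1+\delta\le2\lambda(b-\sigma)$. By \eqref{eq:cont}, $\zeta(s)\ll|s|$ for $\Re s\ge(\sigma+\theta)/2$, $|\Im s|\ge1$. So Littlewood's lemma and the usual bound for the argument \cite[\S\S9.4, 9.9]{Tit} give
$$
2\pi(b-\sigma)\big(n_1(T)-n_1(R)\big)\le\int_R^T\log|\zeta(\sigma+it)|\,dt+O(\log2T).
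$$
Plancherel's theorem applied to \eqref{eq:cont} gives $\int_1^\infty|\zeta(\sigma+it)|^2t^{-2}dt\ll1$. Using $\log y\le y^2$ with $y=|\zeta(\sigma+it)|t^{-(1+\delta)/2}$, we bound the integral above by
$$
\frac{1+\delta}2\int_R^T\log t\,dt+\int_1^T\frac{|\zeta(\sigma+it)|^2}{t^{1+\delta}}dt
\le\frac{1+\delta}2(T\log T-R\log R)+O(T^{1-\delta}).
$$
The lemma follows.
\end{proof}

\section{Oscillation of $\Delta(x)$ in short intervals, Part I\\ A weight which removes the zeros to the right of a line}\label{sec:weight}

\begin{proposition}\label{p:weight}
There is a continuous function $w$ on $\RR$ whose transform $W(s):=\int_\RR w(v)e^{sv}dv$ is entire, vanishes at every zero with $\beta>b$, has no zero on $\Re s=b$, and is $O((1+|s|)^{-2})$ for $0\le\Re s\le2$. Moreover:
\begin{itemize}
\item[(a)] given $\lambda>1/(2(b-\theta))$, one can achieve $w(v)\ll\exp(-c\,e^{2|v|/\lambda})$ with some $c>0$;
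\item[(b)] if $\sum_{\beta>b}1/|\rho|<\infty$, one can take $w$ of compact support.
\end{itemize}
\end{proposition}

\begin{proof}
Let $q(s)$ be the monic polynomial whose roots are the zeros with $\beta>b$, $|\gamma|\le1$.

(a) We first complete the remaining zeros to a regularly distributed sequence. The function
$$
n_2(t):=\Big\lfloor\sup_{1\le R\le t}\big(n_0(R)-n_1(R)\big)\Big\rfloor\qquad(t\ge1)
$$
is nondecreasing and vanishes at $1$, so it counts a sequence of numbers $y_j>1$. Put $n:=n_1+n_2$, and $n:=0$ on $(0,1)$. By Lemma \ref{l:count},
$$
n(y)=n_0(y)+O(y^{1-\delta})\qquad(y>0).
$$
Let $\Omega$ consist of the zeros counted by $n_1$ and of the points $iy_j$, and define
$$
W(s):=q(s)\prod_{\omega\in\Omega}\Big(1-\frac s\omega\Big)\Big(1-\frac s{\overline\omega}\Big).
$$
The product converges, because $0\le\Re\omega\le1$ and $\sum|\omega|^{-2}<\infty$. It has the required zeros, and none on $\Re s=b$.

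For $s=\sigma+it$ put $\alpha:=|\sigma|+1$ and $z:=\alpha+it$. Then $|s-\omega|\le|z-i\Im\omega|$ and $|\omega|\ge|\Im\omega|$, and likewise for $\overline\omega$. Hence
$$
\log\Big|\frac{W(s)}{q(s)}\Big|\le\int_0^\infty\log\Big|1+\frac{z^2}{y^2}\Big|\,dn(y)
=\Re\int_0^\infty\frac{2z^2\,n(y)}{y(y^2+z^2)}\,dy .
$$
We have $\int_0^\infty\frac{\log y}{y^2+z^2}dy=\frac{\pi\log z}{2z}$ and $|y^2+z^2|\ge\max(y,|z|)\max(1,|y-|z||)$. So the right side equals
$$
\frac\lambda2\Re(z\log z)+O\big(|z|^{1-\delta}\log2|z|\big).
$$
With $r=|t|/\alpha$,
$$
\Re(z\log z)=\alpha\log\alpha+\alpha\big(\tfrac12\log(1+r^2)-r\arctan r\big)\le\alpha\log\alpha+O(\alpha)-|t| .
$$
Therefore, with a constant $C_0$,
$$
|W(s)|\le\exp\Big(\frac\lambda2\alpha\log\alpha+C_0\alpha-\frac\lambda4|t|\Big).
$$
Define $w(v):=\frac1{2\pi i}\int_{(\sigma)}W(s)e^{-sv}ds$, which does not depend on $\sigma$. For large $|v|$ take $\sigma$ of the same sign as $v$, with $\frac\lambda2\log\alpha=|v|-C_0-1$. This gives $w(v)\ll e^{|v|-\alpha}$, which implies the bound in (a). By Fourier inversion, $W$ is the transform of $w$.

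(b) Take
$$
W(s):=q(s)\Big(\frac{e^s-1}s\Big)^{\deg q+2}\prod_{\beta>b,\ \gamma>1}\frac{1+e^{\pi(s-\beta)/\gamma}}{1+e^{-\pi\beta/\gamma}} .
$$
The factor belonging to $\rho$ is the transform of a probability measure on $\{0,\pi/\gamma\}$. It vanishes at $\rho$ and $\overline\rho$, and all its zeros have real part $\beta$. The product converges absolutely and is the transform of a probability measure on $[0,\sum\pi/\gamma]$. The two factors in front of it together form the transform of a continuous spline of compact support.
\end{proof}

\section{Oscillation of $\Delta(x)$ in short intervals, Part II\\ Local Fourier coefficients and the lower estimate}\label{sec:lower}

Put $\Delta(x):=0$ for $x<1$, and $f(u):=\Delta(e^u)e^{-bu}$. Since $\psi(x)\le\N(x)\log x$, we have $f(u)\ll e^u$. Let $m(s)\ge0$ be the order of vanishing of $\zeta$ at $s$. We show that where $f$ is bounded, its Fourier coefficients are those predicted by the zeros on the line $\Re s=b$.

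\begin{proposition}\label{p:local}
Let $L:=\frac\lambda2\log U+C_1$ in case {\rm(a)} of Proposition \ref{p:weight}, and $L:=C_1$ in case {\rm(b)}, where $C_1$ is a sufficiently large constant. For $1\le M\le U$ put
$$
S=S(U,M):=\sup\{|f(u)|:U-L\le u\le U+M+L\}.
$$
Then for each fixed $s_0=b+it_0$, uniformly in $U$ and $M$,
$$
\frac1M\int_U^{U+M}f(u)e^{-it_0u}du=-\frac{m(s_0)}{s_0}+O\Big(\frac{1+S}M\Big).
$$
\end{proposition}

\begin{proof}
Let $D(s):=-\zeta'(s)/\zeta(s)-s/(s-1)$, so that $\int_\RR\Delta(e^u)e^{-su}du=D(s)/s$ for $\Re s>1$. Put $b':=(b+\theta)/2$. Inserting the inversion formula for $w$ and moving the contour to $\Gamma_{b'}$, we get for $u\ge0$
$$
\int_\RR\Delta(e^{u+v})w(v)\,dv=\frac1{2\pi i}\int_{(2)}\frac{D(s)}sW(s)e^{us}ds
=-\sum_\rho\frac{W(\rho)}\rho e^{\rho u}+O(e^{b'u}).
$$
The sum runs over the zeros to the right of $\Gamma_{b'}$, with multiplicity. Only those with $\beta\le b$ contribute.

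Multiply by $e^{-s_0u}$ and integrate over $[U,U+M]$. A zero $\rho\ne s_0$ contributes at most $2|W(\rho)|/(|\rho||\rho-s_0|)$, and these bounds have a finite sum by (Z1). Thus
\begin{equation}\label{eq:J}
\int_\RR w(v)e^{s_0v}J(v)\,dv=-\frac{m(s_0)}{s_0}W(s_0)M+O(1),\qquad
J(v):=\int_{U+v}^{U+M+v}f(u)e^{-it_0u}du .
\end{equation}
For $|v|\le L$ we have $|J(v)-J(0)|\le2|v|S$. For all $v$ we have $J(v)-J(0)\ll e^{2U+|v|}$. In case (a), if $C_1$ is large,
$$
\int_{|v|>L}|w(v)|e^{2|v|}dv\ll\exp\Big(-\frac c2e^{2L/\lambda}\Big)\le e^{-2U},
$$
and in case (b) this integral vanishes. So the left side of \eqref{eq:J} is $W(s_0)J(0)+O(1+S)$. Divide by $MW(s_0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $\zeta$ has a zero $\rho_1$ with $\beta_1>\beta_0$. Take $b=\beta_1$, $s_0=\rho_1$ and $1/(2(\beta_1-\theta))<\lambda<\lambda_0$. For a large fixed $M$, Proposition \ref{p:local} gives $S(U,M)\gg1$ for all $U\ge M$. Given a large $Y$, choose $U$ with $U-L=\log Y$. Then $|\Delta(x)|\gg x^{\beta_1}$ for some $x\in[Y,Ye^{M+2L}]$, and $e^{M+2L}\ll(\log Y)^\lambda$. This is more than \eqref{eq:main}. If $\beta_0\ge(1+\theta)/2$, then case (b) applies by (Z3), and $e^{M+2L}$ is a constant.

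Now suppose that no zero has $\beta>\beta_0$. Take $b=\beta_0$; case (b) applies trivially. It suffices to find $M$ such that
\begin{equation}\label{eq:claim}
S(U,M)>(C(\rho_0)-\ve)/|\rho_0|\qquad\text{for all }U\ge M .
\end{equation}
If $\gamma_0=0$, this is immediate from Proposition \ref{p:local}. Otherwise we may assume $\gamma_0>0$; put $a:=\beta_0/\gamma_0$. If no such $M$ exists, then for each large integer $n$ inequality \eqref{eq:claim} fails for $M_n:=2\pi n/\gamma_0$ and some $U_n\ge M_n$. Define
$$
g_n(y):=-\frac{\gamma_0}n\sum_u f(u),
$$
summing over the $n$ points $u\in[U_n,U_n+M_n)$ with $\gamma_0u\equiv y\pmod{2\pi}$. Then $\sqrt{1+a^2}\,\|g_n\|\le C(\rho_0)-\ve$. For each $k\in\mathbb Z$, Proposition \ref{p:local} gives
$$
\widehat g_n(k)=-\frac{\gamma_0}{M_n}\int_{U_n}^{U_n+M_n}f(u)e^{-ik\gamma_0u}du\longrightarrow\frac{m(\beta_0+ik\gamma_0)}{a+ik}.
$$
So a weak-$*$ limit point $g$ of $(g_n)$ belongs to $\F_a$ and has $\sqrt{1+a^2}\,\|g\|\le\cc(a)-\ve$. This contradicts the definition of $\cc(a)$.
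\end{proof}

This proof is ineffective. If the given zero comes with a disc that isolates it, we also have an effective statement.

\begin{theorem}\label{th:eff}
Assume Axiom A, and let $\rho_0$ be a non-real zero with $\beta_0>\theta$, of any multiplicity. Suppose that there is no zero with $0<|\rho-\rho_0|<d$. Let $\lambda>\lambda_0$ and $\ve>0$. For $Y\ge Y_0$ there is an $x\in[Y,Y(\log Y)^\lambda]$ with $|\Delta(x)|\ge(\pi/2-\ve)x^{\beta_0}/|\rho_0|$, where $Y_0$ is effectively computable from $A,\kappa,\theta,\rho_0,d,\lambda,\ve$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:local} with $s_0=\rho_0$ and $(\lambda+\lambda_0)/2$ in place of $\lambda$. The constants in Lemma \ref{l:count} and Proposition \ref{p:weight}(a) are effective. Every zero of $W$ is at distance at least $\min(d,\beta_0)$ from $\rho_0$, so the product formula gives an effective lower bound for $|W(\rho_0)|$. The sum over $\rho\ne\rho_0$ is effectively bounded as well.

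Let $M$ be a multiple of $2\pi/|\gamma_0|$. Since $f$ is real and $|\cos|$ has mean $2/\pi$, the mean value in Proposition \ref{p:local} has modulus at most $2S/\pi$. Hence $S\ge\pi/(2|\rho_0|)-O((1+S)/M)$. Fix $M$ large and choose $U$ as before.
\end{proof}

\section{The extremal problem behind the constant $C(\rho_0)$}\label{sec:extremal}

The set $\F_a$ is closed under weak-$*$ limits, because the $m_k$ are integers. So the infimum defining $\cc(a)$ is attained.

\begin{proof}[Proof of Theorem \ref{th:const}{\rm(a)}]
Taking $m_{\pm1}=1$ and all other $m_k=0$ gives $\cc(a)\le2$. For $g\in\F_a$, the Fej\'er means at $0$ show that
$$
\|g\|\ge\sum_k\frac{am_k}{a^2+k^2}\ge\frac{2a}{1+a^2}.
$$
Thus $\cc(a)\ge2a/\sqrt{1+a^2}$, which settles the case $a\to\infty$. Next,
\begin{equation}\label{eq:first}
\frac{m_1}{\sqrt{1+a^2}}=|\widehat g(1)|\le\frac2\pi\|g\|,
\end{equation}
with equality only if $g$ is a translate of $\|g\|\operatorname{sign}\cos y$. So $\cc(a)\ge\pi/2$. If equality held, an extremal $g$ would have $m_1=1$ and $|\widehat g(3)|=|\widehat g(1)|/3$. Then $m_3=\sqrt{a^2+9}/(3\sqrt{a^2+1})$ would lie strictly between $0$ and $1$, which is impossible.

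Now let $a$ be small. Define
$$
g_a(y):=\frac{\pi e^{-ay}}{1+e^{-\pi a}}\quad(0<y<\pi),\qquad g_a(y+\pi):=-g_a(y).
$$
This is the member of $\F_a$ with $m_k=1$ for odd $k$ and $m_k=0$ for even $k$. Its norm is $\frac\pi2+\frac{\pi^2}4a+O(a^3)$. It remains to show that an extremal $g$ has $\|g\|\ge\|g_a\|-O(a^2)$.

Replacing $g$ by $(g(y)-g(y+\pi))/2$, we may assume that $m_k=0$ for even $k$. Since $\|g\|\le\|g_a\|$, \eqref{eq:first} gives $m_1=1$. So $h:=g-g_a$ satisfies $\int_0^{2\pi}h(y)\sin y\,dy=0$. Also
$$
h(y)\sin y\le(\|g_a\|-|g_a(y)|)\,|\sin y|\le O(a).
$$
It follows that $\int_0^{2\pi}|h(y)\sin y|\,dy\ll a$, and hence $\widehat h(k+2)-\widehat h(k)\ll a$ for all $k$. A nonzero $\widehat h(k)$ has modulus at least $1/(|k|+1)$. By induction, $\widehat h(k)=0$ for $|k|\le n$, with some $n\asymp1/a$.

Let the subscripts $e$ and $o$ denote even and odd parts. Comparing Fourier coefficients gives $h_e'=-ah_o$. Bohr's inequality states that $\|F\|\ll\|F'\|/n$ if $F$ has no frequencies in $[-n,n]$. Thus $\|h_e\|\ll a^2$. For almost all $y\in(0,\pi)$ we obtain
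\begin{align*}
\|g\|\ge|g_e(y)|+g_o(y)&\ge\max\big(g_a(y),g_a(\pi-y)\big)+h_o(y)-O(a^2)\\
&\ge\|g_a\|+h_o(y)-O(a\sin y+a^2).
\end{align*}
Integrate over $(0,\pi)$ against $\chi(y):=\sin y\,(\sin ry/\sin y)^4\ge0$, where $r:=\lfloor n/4\rfloor$. This is an odd trigonometric polynomial of degree at most $n$, so $\int_0^\pi h_o\chi=0$. Moreover $\int_0^\pi\chi\asymp r^2$ and $\int_0^\pi\chi(y)\sin y\,dy\asymp r$. Hence $\|g\|\ge\|g_a\|-O(a^2)$.
\end{proof}

For part (b) we need to pass to finitely many zeros. R\'ev\'esz \cite[\S6]{RevAA} did this for the square wave by a random choice of frequencies, and we follow that idea.

\begin{lemma}\label{l:finite}
For $g\in\F_a$ and $\ve>0$ there is a trigonometric polynomial in $\F_a$ of norm at most $\|g\|+\ve$.
\end{lemma}

\begin{proof}
The $N$th Fej\'er mean of $g$ has norm at most $\|g\|$, and its coefficients are $\mu_k/(a+ik)$ with $\mu_k:=m_k\max(0,1-|k|/N)$. Let $J\ge1$, and put $m_k':=m_k$ for $|k|<2^J$. For $k\ge2^J$ let $m'_k=m'_{-k}\in\{\lfloor\mu_k\rfloor,\lceil\mu_k\rceil\}$ be independent random variables with mean $\mu_k$. For each $j\ge J$, Hoeffding's inequality at $O(2^j)$ equally spaced points, together with Bernstein's inequality for the derivative, gives a choice with
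$$
\Big\|\sum_{2^j\le k<2^{j+1}}\frac{m_k'-\mu_k}{a+ik}e^{iky}\Big\|\ll\sqrt j\,2^{-j/2}.
$$
The polynomial $\sum m_k'e^{iky}/(a+ik)$ then has norm at most $\|g\|+O(\sqrt J2^{-J/2})+O_{g,J}(1/N)$. Take first $J$ and then $N$ large.
\end{proof}

\section{A construction of Beurling number systems from continuous models}\label{sec:discrete}

A continuous system is a pair of measures $d\Pi_c\ge0$ and $d\N_c=\exp^*(d\Pi_c)$ on $[1,\infty)$, where $*$ is multiplicative convolution. Its zeta function is $\zeta_c(s):=\exp\int x^{-s}d\Pi_c(x)$, and $\psi_c(x):=\int_1^x\log y\,d\Pi_c(y)$.

Following Broucke and Vindas \cite{BV}, we choose one random prime in each interval of $\Pi_c$-mass one. In \cite{Rev,BDR} Axiom A is then deduced from the slow growth of the zeta function. Our zeta functions will not grow slowly, so we use a martingale argument which needs only the estimate for $\N_c$.

\begin{lemma}\label{l:discrete}
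Let $1/2<\sigma<\theta<1$. Suppose that $d\Pi_c$ has density $\asymp1/\log2x$ and that $\N_c(x)=\kappa_cx+O(x^\sigma)$ with $\kappa_c>0$. Then there is a Beurling system satisfying Axiom A with exponent $\theta$, such that $\psi(x)=\psi_c(x)+O(\sqrt x)$ and $\zeta$ has the same zeros as $\zeta_c$ in $\Re s>\theta$.
\end{lemma}

\begin{proof}
Define $x_j$ by $\Pi_c(x_j)=j$, so that $x_j\gg j$. Let $\mu_j$ be the restriction of $d\Pi_c$ to $(x_{j-1},x_j]$. Put $p_1:=x_1$, and let $p_j$ $(j\ge2)$ be independent with laws $\mu_j$. The number of $p_j\le x$ is always $\Pi_c(x)+O(1)$. This gives the estimate for $\psi$, and shows that $\log(\zeta/\zeta_c)$ is analytic for $\Re s>1/2$. It remains to verify Axiom A.

We work in the convolution algebra of measures on $[1,\infty)$ with norm $\|\mu\|:=\int y^{-\sigma}|d\mu(y)|$. Let $\delta_y$ be the unit mass at $y$, and put
$$
V_j:=(\delta_1+\delta_{p_j}+\delta_{p_j^2}+\cdots)*\exp^*(-\mu_j).
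$$
For $j\ge2$ we have $V_j=\delta_1+X_j+X_j'$, where $X_j:=\delta_{p_j}-\mu_j$, $\|X_j\|\ll j^{-\sigma}$ and $\|X'_j\|\ll j^{-2\sigma}$. Let
$$
d\N^{(n)}:=d\N_c*V_1*\dots*V_n,\qquad\kappa_n:=\kappa_c\prod_{j\le n}\int\frac{dV_j(y)}y .
$$
Then $\N^{(n)}(x)=\N(x)$ for $x<x_n$. The factors in $\kappa_n$ are positive and equal to $1+O(x_{j-1}^{-1}-x_j^{-1}+j^{-2\sigma})$, so $\kappa_n$ tends to a positive limit $\kappa$.

For $x>0$ put $r_n(x):=x^{-\sigma}(\N^{(n)}(x)-\kappa_nx)$. The function $r_1$ is bounded and not random, and
$$
r_j(x)-r_{j-1}(x)=\int r_{j-1}(x/y)y^{-\sigma}dX_j(y)+\int r_{j-1}(x/y)y^{-\sigma}dX'_j(y).
$$
Fix $q>1/(\theta-\sigma)$, so that $q>2$, and let $a_n:=\sup_x(\mathbb E|r_n(x)|^q)^{1/q}$. Since $p_j$ is independent of $r_{j-1}$, Minkowski's inequality bounds the $L^q$ norms of the two integrals by $O(j^{-\sigma}a_{j-1})$ and $O(j^{-2\sigma}a_{j-1})$. For fixed $x$ the first integrals are martingale differences. We apply Burkholder's inequality to their sum, and the triangle and Cauchy--Schwarz inequalities to the sum of the second integrals. This gives
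$$
a_n^2\ll_q1+\sum_{j=2}^nj^{-2\sigma}a_{j-1}^2 .
$$
As $2\sigma>1$, the discrete Gronwall inequality shows that $a_n$ is bounded. By Fatou's lemma, $\mathbb E|\N(x)-\kappa x|^q\ll x^{q\sigma}$. Hence $\sum_{n\ge1}n^{-q\theta}|\N(n)-\kappa n|^q$ is almost surely finite. Since $\N$ is monotone, Axiom A follows.
\end{proof}

Our continuous systems will have the form
\begin{equation}\label{eq:model}
d\Pi_c(e^u)=\Big(\frac{e^u-1}u+\phi(u)\Big)du,\qquad\phi(u)=0\ \ (u<1),\qquad|u\phi(u)|\le\frac12e^u ,
\end{equation}
with $\phi$ real. They satisfy the density condition of Lemma \ref{l:discrete}, and
\begin{equation}\label{eq:psic}
\psi_c(e^u)=e^u-1-u+\int_0^uv\phi(v)\,dv,\qquad\zeta_c(s)=\frac s{s-1}H(s),
\end{equation}
where $H(s):=\exp\int_1^\infty\phi(u)e^{-su}du$. Suppose that $H$ continues analytically to the strip $\sigma\le\Re s\le2$ and is $1+O(1/|s|)$ there. Then Perron's formula gives, for $x>1$,
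\begin{equation}\label{eq:perron}
\N_c(x)=H(1)x+\frac1{2\pi i}\int_{(\sigma)}\frac{H(s)-1}{s-1}x^sds=H(1)x+O(x^\sigma).
\end{equation}

Let $\Z_0$ be a finite multiset on the line $\Re s=\beta_0<1$ which is symmetric, that is, invariant under conjugation. Put
\begin{equation}\label{eq:base}
\phi_0(u):=-\frac1u\sum_{\rho\in\Z_0}e^{\rho u}\quad(u\ge u_0),\qquad\phi_0(u):=0\quad(u<u_0),
\end{equation}
with $u_0\ge1$ so large that $|u\phi_0(u)|\le e^u/4$. By the standard properties of the exponential integral, $\exp(-\int_{u_0}^\infty e^{-zu}du/u)$ extends to an entire function whose only zero is a simple one at $z=0$, and it is $1+O(1/|z|)$ in vertical strips. So $E_0(s):=\exp\int\phi_0(u)e^{-su}du$ has exactly the zeros $\Z_0$, it has $E_0(1)>0$, and \eqref{eq:perron} applies to it.

\begin{proof}[Proof of Theorem \ref{th:const}{\rm(b)}]
Lemma \ref{l:discrete}, applied with $\phi=\phi_0$, gives a system with the zeros $\Z_0$ and with $\Delta(x)=-\sum_{\rho\in\Z_0}x^\rho/\rho+O(\sqrt x)$. (Such systems were first constructed in \cite{Rev}.) If $\gamma_0=0$, take $\Z_0=\{\beta_0\}$. Otherwise assume $\gamma_0>0$ and put $a:=\beta_0/\gamma_0$. By Lemma \ref{l:finite} there is a polynomial $g\in\F_a$ with $\sqrt{1+a^2}\|g\|<\cc(a)+\ve$. Let $\Z_0$ contain $\beta_0+ik\gamma_0$ with multiplicity $m_k$. Then
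$$
\Delta(x)=-\frac{x^{\beta_0}}{|\rho_0|}\sqrt{1+a^2}\,g(\gamma_0\log x)+O(\sqrt x),
$$
which gives the assertion.
\end{proof}

\section{A block of zeros which cancels given zeros on a long interval}\label{sec:block}

Let $\theta,\beta_0,\lambda$ be as in Theorem \ref{th:flat}. Taking $\sigma$ close to $\theta$ and $\Theta^*$ close to $\beta_0$, we can fix numbers with
\begin{equation}\label{eq:par}
\begin{gathered}
\frac12<\sigma<\sigma_1<\sigma_2<\theta<\beta_0<\Theta^*<\frac{1+\sigma}2,\\
\max\Big(\lambda,\frac1{2(1-\Theta^*)}\Big)<\lambda_1<\frac1{2(\Theta^*-\sigma)} .
\end{gathered}
\end{equation}
Note that $\lambda_1>1$.

\begin{proposition}\label{p:block}
Let $\OO$ be a finite symmetric multiset in the strip $0<\Re s<\Theta^*$, and let $\delta>0$. For every sufficiently large $U$ there are a finite symmetric multiset $\Z$ in the same strip and a real, piecewise continuous function $\phi$, vanishing for $u<1$, with the following properties.
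\begin{itemize}
\item[(i)] $\big|\sum_{\rho\in\OO\cup\Z}e^{\rho u}/\rho\big|\le\delta e^{\theta u}$ for $|u-U|\le\frac\lambda2\log U$.
\item[(ii)] $\big|\int_0^uv\phi(v)\,dv+\sum_{\rho\in\Z}e^{\rho u}/\rho\big|\le\delta e^{\theta u}$ for $u\ge U/2$.
\item[(iii)] $|u\phi(u)|\le\delta e^u$ for all $u$.
\item[(iv)] $E(s):=\exp\int_1^\infty\phi(u)e^{-su}du$ continues analytically to $\sigma\le\Re s\le2$ and is $1+O_U(1/|s|)$ there. Moreover $|E(1)-1|\le\delta$, and for all $x\ge1$,
$$
\Big|\int_{(\sigma)}\frac{E(s)-1}{s-1}x^sds\Big|\le\delta x^\sigma,\qquad\int_{(\sigma)}\frac{|E(s)-1|}{|s|^2}|ds|\le\delta .
$$
\end{itemize}
\end{proposition}

\noindent{\bf Plan of the proof.} The new zeros have spacing about $2\pi/(\lambda_1\log U)$, which is dense enough for (i). We place them so that the numbers $e^{\rho U}/\rho$ are, up to a common factor, the residues of one meromorphic function. They lie very near the zeros of an explicit function $1-G$, from which we build $E$. The spacing varies slowly. This produces square root cancellation in the integrals of $G$, which gives (iii) and (iv).

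\subsection{Notation}

Fix $\Theta\in(\beta_0,\Theta^*)$ and $\eta\in(0,1)$ with $\Re\omega\le\Theta-2\eta$ for all $\omega\in\OO$. By \eqref{eq:par} there is a $c>0$ with
\begin{equation}\label{eq:c}
\lambda_1(1-\Theta)\ge\tfrac12+c,\qquad\lambda_1(\Theta-\sigma)\le\tfrac12-c .
\end{equation}
We use the variable $z=s-\Theta=\alpha+it$. Implied constants may depend on all the data fixed so far, and $o(\cdot)$ refers to $U\to\infty$. Put
$$
\ell:=\lambda_1\log U,\qquad\nu:=\big\lceil U/\sqrt{\log U}\,\big\rceil,\qquad\tau:=e^{-U/\nu},\qquad r:=\frac1{\tau^2U}.
$$
Thus $1/\tau\sim\exp\sqrt{\log U}$ is $U^{o(1)}$, but exceeds every fixed power of $\ell$. Define
$$
\Psi(z):=\ell z-\frac{z^3}{U^2},\qquad
Q(z):=\Big(\tau^2-\frac{z^2}{U^2}\Big)^\nu e^{z^2/U},\qquad
b(z):=\frac\nu U\log\Big(\tau^2-\frac{z^2}{U^2}\Big)+\frac{z^2}{U^2}.
$$
The function $b$ is analytic for $|\alpha|<\tau U$, and $Q=e^{Ub}$ there. Let $\mathcal S$ be the rectangle $|\alpha|\le5$, $|t|\le4U$. From $\tau^\nu=e^{-U}$ and $\log y\le y-1$ we get
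\begin{equation}\label{eq:b}
\begin{gathered}
-2-\frac{t^2}{U^2}\le b(it)\le-\frac{t^2}{2U^2}\quad(t\in\RR),\qquad b(it)\le-\frac32\quad(|t|\le\tau U),\\
b'(z)\ll\frac1{\tau U}\quad(z\in\mathcal S).
\end{gathered}
\end{equation}
For $k\in\mathbb Z$ define the real number $t_k$ by $\Psi(it_k)=2\pi ik$, that is, $\ell t_k+t_k^3/U^2=2\pi k$. Then $t_{k+1}-t_k\asymp1/\ell$ when $|t_k|\le4U$. Put
$$
z_k^*:=b(it_k)+it_k,\qquad\K:=\{k:\Theta+b(it_k)\ge\sigma_1\}.
$$
For $k\in\K$ we have $\tau U<|t_k|\le U$ by \eqref{eq:b}. Hence $0\notin\K=-\K$ and $\#\K\ll\ell U$.

\subsection{Placing the zeros}

\begin{lemma}\label{l:place}
For large $U$ there are points $z_k$ $(k\in\K)$ with $z_{-k}=\overline{z_k}$ and $|z_k-z_k^*|\le r$, such that {\rm(i)} holds for $\Z:=\{\rho_k:=\Theta+z_k:k\in\K\}$.
\end{lemma}

\begin{proof}
Let $z_k:=z_k^*+\xi_k$ for $k\in\K$, where for the moment the $\xi_k$ are independent complex variables with $|\xi_k|\le2r$. For $k\notin\K$ put $z_k:=it_k$. Consider the entire function
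$$
P(z):=\sinh\frac{\Psi(z)}2\prod_{j\in\K}\frac{z-z_j}{z-it_j}.
$$
Choose $T\in[3U,3U+1]$ such that $\Psi(iT)/(\pi i)$ is an odd integer. Let $\mathcal B$ be the rectangle $|\alpha|\le U$, $|t|\le T$. Since
\begin{equation}\label{eq:RePsi}
\Re\Psi(z)=\alpha\Big(\ell+\frac{3t^2-\alpha^2}{U^2}\Big),
\end{equation}
the zeros of $P$ in $\mathcal B$ are the $z_k$ with $|t_k|<T$. They are simple, because $r=o(1/\ell)$. Only these $k$ are considered below. For $\omega\in\OO$ write $\omega':=\omega-\Theta$. Each $\omega'$ is at distance at least $\eta$ from all the $z_k$.

\medskip\noindent\emph{Step 1: the size of $P$.} We claim that
\begin{equation}\label{eq:P}
|P'(z_k)|=e^{O(\ell^2)},\qquad|P(\omega')|=e^{O(\ell^2)},\qquad|P(z)|\ge e^{(\ell-1)|\alpha|/2-O(\ell^2)}\quad(z\in\partial\mathcal B).
\end{equation}
We have $|z_j-it_j|\le1$. So the factors with $|z-it_j|\ge2$ contribute $O(\sum1/|z-it_j|)=O(\ell^2)$ to $\log|P|$. At $z=\omega'$ and on $\partial\mathcal B$ there are no other factors in the product. At $z=z_k$ there are $O(\ell)$ others with $j\ne k$, each of modulus $\ell^{O(1)}$.

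It remains to treat the hyperbolic sine. The number
$$
\Psi(z_k)-2\pi ik=(z_k-it_k)\big(\Psi'(it_k)+O(1/U)\big)
$$
has modulus $O(\ell)$ and imaginary part $o(1)$. Hence the value of $\sinh(\Psi(z)/2)/(z-it_k)$ at $z_k$ has modulus $e^{O(\ell)}$. At $\omega'$, and on the part of $\partial\mathcal B$ with $|\alpha|\ge1$, we use \eqref{eq:RePsi}. On the rest of $\partial\mathcal B$ we use in addition that $\Im\Psi(z)$ is within $O(1/U)$ of an odd multiple of $\pi$. This proves \eqref{eq:P}.

\medskip\noindent\emph{Step 2: a function with prescribed residues.} Let $\mathcal L:=\{k:|t_k|\le\tau^{\eta/2}U\}$, and define
$$
V(z):=e^{z^2/U}\prod_{k\in\mathcal L}(z-z_k),\qquad
Q_1(z):=V(z)\sum_{\omega\in\OO}\frac{e^{U\omega'}P(\omega')}{\omega V(\omega')(z-\omega')},\qquad
R:=\frac{Q+Q_1}P .
$$
The residue of $R$ at $\omega'$ is $e^{U\omega'}/\omega$ times the multiplicity of $\omega$. Since $\#\mathcal L=o(U/\log U)$, at every point of $\mathcal B$ at distance at least $\eta$ from all the $\omega'$ we have
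\begin{equation}\label{eq:Q1}
|Q_1(z)|\le e^{-2\eta U+o(U)}|e^{z^2/U}| .
\end{equation}
If $k\in\mathcal L$, then $Q_1(z_k)=0$. If $k\notin\mathcal L$, then
$$
|Q(z_k)|\ge(\tau^\eta/2)^\nu|e^{z_k^2/U}|=e^{-\eta U-o(U)}|e^{z_k^2/U}| .
$$
In both cases $|Q_1(z_k)|\le\frac12|Q(z_k)|$. By \eqref{eq:b} and \eqref{eq:P} it follows that
\begin{equation}\label{eq:res}
\Big|\Res_{z_k}R\Big|=\exp\big(Ub(it_k)+O(1/\tau)\big).
\end{equation}

\medskip\noindent\emph{Step 3: the fixed point.} For $k\in\K$ put
$$
F_k(\xi):=(\Theta+z_k)\,e^{-Uz_k^*}\Res_{z_k}R .
$$
This function is holomorphic and zero-free on the polydisc of radius $2r$, and $\log|F_k|=O(1/\tau)$ by \eqref{eq:res}. Choose its logarithm with $|\arg F_k(0)|\le\pi$. The Borel--Carath\'eodory inequality on complex lines through $0$ gives $\log F_k=O(1/\tau)$ on the polydisc of radius $r$. So $|U^{-1}\log F_k|\le r$ there.

Now impose $\xi_{-k}=\overline{\xi_k}$. By Brouwer's theorem the map $(\xi_k)_{k>0}\mapsto(U^{-1}\log F_k(\xi))_{k>0}$ has a fixed point in the closed polydisc of radius $r$. At this point
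$$
\Res_{z_k}R=\frac{e^{Uz_k}}{\rho_k}
$$
for all positive $k\in\K$. The same holds for negative $k\in\K$, because $R(\overline z)=\overline{R(z)}$.

\medskip\noindent\emph{Step 4: summing the residues.} Let $u=U+v$ with $|v|\le\frac\lambda2\log U$. The residue theorem gives
$$
e^{-\Theta u}\sum_{\rho\in\OO\cup\Z}\frac{e^{\rho u}}\rho
=\frac1{2\pi i}\int_{\partial\mathcal B}R(z)e^{vz}dz-\sum_{k\notin\K,\ |t_k|<T}e^{ivt_k}\Res_{z_k}R .
$$
By \eqref{eq:res} and the definition of $\K$, the last sum has modulus at most $e^{(\sigma_1-\Theta)U+o(U)}$. Since $\lambda<\lambda_1$, we have $(\ell-1)/2-|v|\ge3$ for large $U$. So \eqref{eq:P} and \eqref{eq:Q1} give, on $\partial\mathcal B$,
$$
|R(z)e^{vz}|\le\exp\Big(\frac{\alpha^2-t^2}U-3|\alpha|+o(U)\Big)\le e^{-2U+o(U)}.
$$
Thus the sum in (i) has modulus at most $e^{\sigma_1U+o(U)}\le\delta e^{\theta u}$.
\end{proof}

Note that $\sigma_1-r\le\Re\rho_k\le\Theta+r$, so $\Z$ lies in the required strip.

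\subsection{An explicit function with nearly the same zeros}

Put $\Phi:=\Psi-b\Psi'$ and $G:=e^{-\Phi}$. By \eqref{eq:b}, in $\mathcal S$ we have
\begin{equation}\label{eq:Phi}
\Phi(z)=\Psi(it)+(\alpha-b(it))\Psi'(it)+O\Big(\frac\ell{\tau U}\Big),\qquad
\Phi'(z)=\Psi'(it)+O\Big(\frac\ell{\tau U}\Big).
\end{equation}
Here $\Psi(it)$ is purely imaginary, and $\Psi'(it)=\ell+3t^2/U^2=\ell+O(1)$. Consequently, in $\mathcal S$,
\begin{equation}\label{eq:G}
G(z)\ll U^{-\lambda_1\alpha},\qquad\text{and}\qquad G(z)\ll U^{-\lambda_1(\alpha+3/2)}\quad\text{if }|t|\le\tau U .
\end{equation}
For $|\alpha|\le5$ and $|t|\ge4U$ we have $b(z)=-(1+o(1))t^2/U^2$ and $\Psi'(z)=(1+o(1))\Psi'(it)$. With \eqref{eq:RePsi} this gives $|G(z)|\le U^{-t^2/(2U^2)}$, while $\Phi'(z)\ll\ell(t/U)^4$. So the range $|t|\ge4U$ is negligible in all the integrals of $G$ below.

We need one oscillatory estimate. Let $|\alpha|\le1$, and let $|\chi(t)|+|t\chi'(t)|\le X$ for $\tau U\le|t|\le4U$. Then, uniformly in $u\in\RR$,
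\begin{equation}\label{eq:osc}
\Big|\int_{\tau U\le|t|\le4U}\chi(t)G(\alpha+it)e^{iut}dt\Big|\le X\,U^{1/2-\lambda_1\alpha+o(1)} .
\end{equation}
Indeed, the phase $ut-\ell t-t^3/U^2$ has second derivative at least $6\tau/U$ in modulus. By \eqref{eq:Phi} and \eqref{eq:G}, the amplitude $\chi(t)G(\alpha+it)e^{\Psi(it)}$ has supremum and total variation at most $XU^{-\lambda_1\alpha+o(1)}$. So \eqref{eq:osc} follows from van der Corput's second derivative test.

From now on $G$ stands for $G(s-\Theta)$. For $1\le\Re s\le5$ we have $G\ll U^{-1/2-c}$, by \eqref{eq:c}. Define the real function
$$
\varphi_1(u):=\frac1{2\pi i}\int_{(1)}\log(1-G)\,e^{su}ds\qquad(u\in\RR).
$$
Partial integration gives
\begin{equation}\label{eq:uphi}
u\varphi_1(u)=\frac1{2\pi i}\int_{(1)}\frac{G'}{1-G}\,e^{su}ds .
\end{equation}
For $|t|\le4U$ the fraction equals $-\Psi'(it)G+O(\ell|G|/(\tau U)+\ell|G|^2)$. So \eqref{eq:c}, \eqref{eq:G} and \eqref{eq:osc} yield
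\begin{equation}\label{eq:phi1small}
|u\varphi_1(u)|=o(1)\,e^u\qquad\text{uniformly in }u.
\end{equation}
Moving the line of integration to $\Re s=5$ gives $|\varphi_1(u)|+|\varphi_1'(u)|\ll U^{-2}e^{5u}$. Therefore $h_1(s):=\int_{-\infty}^1\varphi_1(u)e^{-su}du$ is analytic and $O(U^{-2}/|s|)$ for $\sigma\le\Re s\le2$. By Fourier inversion,
\begin{equation}\label{eq:E1}
\exp\int_1^\infty\varphi_1(u)e^{-su}du=(1-G)e^{-h_1(s)}\qquad(1<\Re s\le2).
\end{equation}

Next we locate the zeros of $1-G$. By \eqref{eq:Phi}, $|\Phi(z)-\Phi(z')|\ge\frac\ell2|z-z'|$ in $\mathcal S$. If $b(it_k)\ge-1$, then \eqref{eq:Phi} and Rouch\'e's theorem show that $\Phi(z)=2\pi ik$ has exactly one solution $z_k^0$ in $\mathcal S$. It is simple, and
\begin{equation}\label{eq:z0}
z_k^0=z_k^*+O(1/(\tau U)).
\end{equation}
Conversely, if $z\in\mathcal S$, $\alpha\ge-1/2$ and $|\Phi(z)-2\pi ik|\le1$, then \eqref{eq:Phi} implies $b(it_k)\ge-1$. So all zeros of $1-G$ with $\sigma\le\Re s\le1$ are among the $O(\ell U)$ points $\rho_k^0:=\Theta+z_k^0$.

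Choose a vertical line with abscissa in $[\sigma,(\sigma+\sigma_1)/2]$ at distance $\gg1/(\ell U)$ from these points. On it, for $|t|\le 4U$, we have $G'/(1-G)=-\Phi'/(e^\Phi-1)\ll\ell U$. Move the integral \eqref{eq:uphi} to this line. The zeros with $k\notin\K$ have real part at most $\sigma_1+o(1)$, so
\begin{equation}\label{eq:phi1}
u\varphi_1(u)=-\sum_{k\in\K}e^{\rho_k^0u}+O(U^3e^{\sigma_2u})\qquad(u\ge1).
\end{equation}

\subsection{Moving the zeros into place}

By Lemma \ref{l:place} and \eqref{eq:z0}, $\rho_k-\rho_k^0\ll r$ for $k\in\K$. Let $\ell_0:=(\log U)^{3/4}$. Put
$$
\varphi_2(u):=\sum_{k\in\K}\frac{e^{\rho_k^0u}-e^{\rho_ku}}u=\sum_{k\in\K}\int_{\rho_k}^{\rho_k^0}e^{wu}dw\qquad(u\ge\ell_0),
$$
and $\varphi_2(u):=0$ for $u<\ell_0$. We take $\phi:=\varphi_1+\varphi_2$ on $[1,\infty)$.

Since $\varphi_2(u)\ll\ell\tau^{-2}e^{\Theta^*u}$ and $\log(\ell\tau^{-2})=o(\ell_0)$, we have $|u\varphi_2(u)|=o(1)e^u$ uniformly. With \eqref{eq:phi1small} this proves (iii). By \eqref{eq:phi1},
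$$
u\phi(u)=-\sum_{\rho\in\Z}e^{\rho u}+O(U^3e^{\sigma_2u})\qquad(u\ge1);
$$
for $u<\ell_0$ the sums over zeros are absorbed by the error term. Integration gives (ii), because $\sigma_2<\theta$.

For (iv), note that
$$
h_2(s):=\int_{\ell_0}^\infty\varphi_2(u)e^{-su}du=\sum_{k\in\K}\int_{\rho_k}^{\rho_k^0}\frac{e^{(w-s)\ell_0}}{s-w}\,dw .
$$
The right side is analytic off the segments $[\rho_k,\rho_k^0]$, and $e^{h_2}$ equals $\prod_{k\in\K}(s-\rho_k)/(s-\rho_k^0)$ times an entire function. Its poles are cancelled by zeros of $1-G$. By \eqref{eq:E1},
$$
E=(1-G)e^{h_2-h_1}
$$
is therefore analytic for $\sigma\le\Re s\le2$, and it is $1+O_U(1/|s|)$ there. On the lines $\Re s=\sigma$ and $\Re s=1$ we have
$$
h_2(s)\ll re^{\ell_0}\sum_{k\in\K}\frac1{1+|t-t_k|}\le\frac{U^{o(1)}}{U+|t|}.
$$
Hence $E(1)=1+o(1)$. On $\Re s=\sigma$, \eqref{eq:c} and \eqref{eq:G} give $G\ll U^{1/2-c}$, and $G\ll1/U$ if $|t|\le\tau U$. So on this line
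$$
E(s)-1=-G+O\Big(\frac{U^{1/2}}{U+|t|}\Big).
$$
The error term contributes $o(1)x^\sigma$ and $o(1)$ to the two integrals in (iv), and so does $G$ in the range $|t|\le\tau U$. In the range $\tau U\le|t|\le4U$, the contribution of $G$ to the second integral is $O(U^{1/2}/(\tau U))$. Its contribution to the first is at most $U^{-c+o(1)}x^\sigma$, by \eqref{eq:osc} with $\chi(t)=1/(\sigma+it-1)$ and $X\ll1/(\tau U)$. This completes the proof of Proposition \ref{p:block}.\qed

\section{Proof of Theorem \ref{th:flat}}

Let $\Z_0:=\{\rho_0,\overline{\rho_0}\}$ and $U_0:=1$, and take $\phi_0$ and $E_0$ from \eqref{eq:base}. Suppose that $\Z_i,\phi_i,E_i,U_i$ have been chosen for $i<j$, and put $H_{j-1}:=E_0\cdots E_{j-1}$. We apply Proposition \ref{p:block} with $\OO=\Z_0\cup\dots\cup\Z_{j-1}$, with a number
$$
\delta_j\le2^{-j-2}e^{-2U_{j-1}}
$$
to be specified, and with a sufficiently large $U_j\ge2U_{j-1}$. This gives $\Z_j,\phi_j,E_j$.

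By (iii), the sum $\phi:=\sum_{j\ge0}\phi_j$ and all its partial sums satisfy \eqref{eq:model}. Let $\N_c$ belong to $\phi$, and let $\N_j$ belong to $\phi_0+\dots+\phi_j$. Put $\mathcal R_j(x):=\N_j(x)-H_j(1)x$. We have
$$
H_j-H_{j-1}=(E_j-1)+(H_{j-1}-1)(E_j-1),
$$
and $H_{j-1}(s)-1=O_j(1/|s|)$. So \eqref{eq:perron} and (iv) give $|\mathcal R_j(x)-\mathcal R_{j-1}(x)|\le K_j\delta_jx^\sigma$, where $K_j$ depends only on the earlier steps. We choose $\delta_j\le2^{-j}/K_j$. Then $\mathcal R_j(x)\ll x^\sigma$ uniformly in $j$.

On bounded intervals the prime measures converge in total variation, so $\N_j(x)\to\N_c(x)$. By (iv), $H_j(1)$ tends to a limit $\kappa_c>0$. Hence $\N_c(x)=\kappa_cx+O(x^\sigma)$. By dominated convergence,
$$
\frac{sH_j(s)}{s-1}=\frac{sH_j(1)}{s-1}+s\int_1^\infty\mathcal R_j(x)x^{-s-1}dx\longrightarrow\zeta_c(s)\qquad(\Re s>\sigma,\ s\ne1).
$$
Since $H_j(\rho_0)=0$ for all $j$, we get $\zeta_c(\rho_0)=0$.

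Let $|u-U_j|\le\frac\lambda2\log U_j$. In \eqref{eq:psic} we use (ii) for $\phi_1,\dots,\phi_j$, and (iii) for the later terms, which contribute at most $\sum_{i>j}\delta_ie^u\le1$. Then (i) gives
$$
|\psi_c(e^u)-e^u|\le\Big|\sum_{\rho\in\Z_0\cup\dots\cup\Z_j}\frac{e^{\rho u}}\rho\Big|+\sum_{i=1}^j\delta_ie^{\theta u}+O(u)\le\frac12e^{\theta u}+O(u).
$$
Lemma \ref{l:discrete} now provides a Beurling system which satisfies Axiom A with exponent $\theta$ and has $\zeta(\rho_0)=0$. For large $j$ it has $|\Delta(e^u)|\le e^{\theta u}$ on these intervals. The theorem follows with $Y_j:=e^{U_j}U_j^{-\lambda/2}$.\qed

\section{Concluding remarks}

The bound for $Y$ in Theorem A does not involve the isolation radius $d$ of Theorem \ref{th:eff}. This uniformity cannot be kept in short intervals. For $\theta>1/2$, let $\Z_0$ in \eqref{eq:base} consist of a non-real $\rho_0$, of $\rho_0+id$, and of their conjugates. The estimates of Section \ref{sec:discrete} are uniform as $d\to0$, and they give
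$$
\Delta(x)\ll\big(|1+x^{id}|+d\big)x^{\beta_0}+\sqrt x .
$$
So \eqref{eq:main} fails throughout $[Y,Y^{1+c}]$ for $Y=e^{\pi/d}$, with a small fixed $c>0$. The cancellation recurs with period $2\pi/d$ in $\log x$. Hence the ratio $B$ in Theorem \ref{th:main} must also depend on the system.

The lower bounds of Theorems \ref{th:main} and \ref{th:eff} hold for all $\theta\in(0,1)$. Our examples, like those of \cite{Rev}, need $\theta>1/2$ because of the random choice of primes. We have not proved optimality for $\theta\le1/2$. Nor do we have a closed formula for $\cc(a)$.

\end{document}
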